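\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Castelnuovo inequalities for ample line bundles]
{Castelnuovo inequalities for ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove the sharp inequality $2p_a(C)-2\leq K_X\cdot C+d(d+1)$ for
an integral Gorenstein curve $C$ on a smooth projective threefold
$X$, where $d$ is the degree of $C$ with respect to an arbitrary
ample line bundle. In every dimension, we obtain an inequality of
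the same kind with the optimal leading term. We also show that the
conjectural Castelnuovo bound on Calabi--Yau threefolds of Picard
number one holds for all integral curves whose degree exceeds an
explicit threshold. No section of the line bundle is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The purpose of this paper is to bound the genus of a curve on a
polarized manifold in terms of two intersection numbers, with
constants which do not depend on the manifold.

Let $C$ be a smooth curve of genus $g$ on a smooth projective
variety $X$ of dimension $n\geq 2$. Let $L$ be an ample divisor on
$X$ and put $d=L\cdot C$. If $L$ is very ample, then a general
projection $X\to \mathbb P^n$ and a comparison of normal bundles give
\begin{equation}\label{eq1.1}
2g-2\leq K_X\cdot C+d(d+n-2).
\end{equation}
The problem is to decide what remains of \eqref{eq1.1} when $L$ is
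only ample. Passing to a very ample multiple of $L$ does not answer
it, because the required multiple is unbounded in every dimension.
For surfaces, the Hodge index theorem gives the answer. Our first
result gives it for threefolds.

\begin{thm}[Castelnuovo inequality for threefolds]\label{thm1.1}
Let $X$ be a smooth projective threefold and let $L$ be an ample
Cartier divisor on $X$. Let $C\subset X$ be an integral Gorenstein
curve with $d=L\cdot C$. Then
$$
2p_a(C)-2\leq K_X\cdot C+d(d+1).
$$
\end{thm}

Plane curves in $\mathbb P^3$ show that Theorem \ref{thm1.1} is
sharp for every $d$. For a smooth rational curve with $d=1$, it
reads $-K_X\cdot C\leq 4$, which is Mori's bound.

In higher dimensions, we recover the leading term of \eqref{eq1.1}.
For an integral curve $C$, we write $g(C)$ for the genus of its
normalization and $c(C)$ for the degree of the conductor on the
normalization. If $C$ is Gorenstein, then
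$2g(C)-2+c(C)=2p_a(C)-2$.

\begin{thm}[Uniform genus bound]\label{thm1.2}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ and
let $L$ be an ample Cartier divisor on $X$. Let $C\subset X$ be an
integral curve with $d=L\cdot C$. Then
$$
2g(C)-2+c(C)\leq K_X\cdot C+d^2+4(n-1)(n-2)d^{3/2}.
$$
\end{thm}

For threefolds, the bound improves when there are no surfaces of
small degree. We can also drop the Gorenstein assumption in a wide
range.

\begin{thm}[Refined inequality]\label{thm1.3}
Let $X$ be a smooth projective threefold, let $L$ be an ample
Cartier divisor on $X$, and let $C\subset X$ be an integral curve
with $d=L\cdot C$. Let $\kappa$ be a positive integer such that
$L^3\geq \kappa$ and $L^2\cdot S\geq \kappa$ for every integral
surface $S$ with $C\subset S\subset X$. Assume one of the following
conditions:
\begin{itemize}
\item[(i)] $C$ is Gorenstein and $d\geq 4\kappa$, or
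\item[(ii)] $K_X\cdot C\leq d^2/\kappa-4d\sqrt{d/\kappa}-d-4$.
\end{itemize}
Then
\begin{equation}\label{eq1.2}
2p_a(C)-2\leq K_X\cdot C+\frac{d^2}{\kappa}+d.
\end{equation}
\end{thm}

When $\kappa=L^3$, equality holds in \eqref{eq1.2} for a complete
intersection of members of $|L|$ and $|kL|$. On a fixed $(X,L)$,
condition (ii) is satisfied by all curves of sufficiently large
degree.

\begin{cor}\label{cor1.4}
Let $X$ be a smooth projective threefold with $K_X\equiv 0$ whose
group of divisors modulo numerical equivalence is generated by an
ample divisor $L$. Let $C\subset X$ be an integral curve with
$d=L\cdot C\geq 19L^3$. Then
$$
p_a(C)\leq \frac{d^2}{2L^3}+\frac d2+1.
$$
If $C$ is Gorenstein, then it is enough to assume $d\geq 4L^3$.
\end{cor}

\begin{say}[Earlier work]\label{say1.5}
The subject goes back to the work of Castelnuovo and Halphen on
space curves. On other threefolds, genus bounds have mainly been
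derived from the conjectural inequality of Bayer, Macr\`i, and Toda
(see \cite{bmt} and \cite{ms}). That inequality does not hold on all
threefolds (see \cite{schmidt}). The bound in Corollary \ref{cor1.4}
is the one which appears in the Castelnuovo bound conjecture for
Gopakumar--Vafa invariants. Liu and Ruan proved it for quintic
threefolds (see \cite{liu-ruan}). The closest earlier result known
to us is due to Liu (see \cite{liu}). He treats every Calabi--Yau
threefold of Picard number one, up to a linear term and finitely
many degrees. For integral curves, Corollary \ref{cor1.4} gives the
exact linear term and a threshold which depends only on $L^3$.

Our method is different from theirs. We cut down log canonical
centers, as in the work on Fujita's freeness conjecture (see
\cite{as} and \cite{helmke}), but we do so at the generic point of
$C$. The way we carry information from one center to the next is
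modeled on Ambro's quasi-log varieties (see \cite{ambro}). The
additional step is to blow up points of $C$ until the divisor used
for cutting has negative degree on $C$. After that, the size of its
log canonical threshold no longer matters.
\end{say}

\begin{say}[What is not proved]\label{say1.6}
We do not prove \eqref{eq1.1} itself for $n\geq 4$. We do not know
whether Theorem \ref{thm1.1} holds for all non-Gorenstein curves.
Unlike \cite{liu-ruan} and \cite{liu}, we do not treat reducible or
non-reduced curves, so Corollary \ref{cor1.4} does not by itself
imply the vanishing of Gopakumar--Vafa invariants.
\end{say}

The ground field is $\mathbb C$, except in the proof of Lemma
\ref{lem4.1}. Varieties are integral. We put $a_+=\max\{a,0\}$ for
a real number $a$. For the Kawamata--Viehweg vanishing theorem and
its relative version, see \cite{kmm} and \cite{lazarsfeld}.

\section{Preliminaries}\label{sec2}

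This section fixes the notation and introduces the objects on which
we will argue by induction. Throughout, $C$ is an integral
projective curve.

\begin{say}[Conductors]\label{say2.1}
Let $\widetilde C\to C$ be the normalization and put
$\delta=p_a(C)-g(C)$. The conductor $\mathfrak c$ is the largest
$\cO_{\widetilde C}$-module contained in $\cO_C$, and $c(C)$ is the
length of $\cO_{\widetilde C}/\mathfrak c$. Thus $c(C)\geq \delta$.
If $C$ is Gorenstein, then $c(C)=2\delta$ (see
\cite[Chapter IV]{serre}).
\end{say}

\begin{say}[Self-intersection numbers]\label{say2.2}
Let $S$ be a projective surface which contains $C$ and is smooth at
the generic point of $C$. Let $S^\nu$ be its normalization and let
$C^\nu\subset S^\nu$ be the strict transform of $C$. We take a
resolution $\widehat S\to S^\nu$ on which the strict transform
$\widehat C$ of $C$ is smooth. Let $P$ be Mumford's numerical
pull-back of $C^\nu$. This is the unique $\mathbb Q$-divisor such
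that $P-\widehat C$ is exceptional and $P$ is orthogonal to all the
exceptional curves. It is effective. We put
$$
a(C,S)=P^2=P\cdot \widehat C.
$$
If $L$ is a nef and big Cartier divisor on $S$, then the Hodge index
theorem gives
\begin{equation}\label{eq2.1}
a(C,S)\leq \frac{(L\cdot C)^2}{L^2}.
\end{equation}
\end{say}

\begin{defn}[Degree over a curve]\label{def2.3}
Let $f:Y\to V$ be a surjective morphism of projective varieties,
with $Y$ smooth and $C\subset V$. We say that a $\mathbb Q$-divisor
$G$ on $Y$ \emph{has degree $t$ over $C$} if $G\cdot \Gamma=0$ for
every curve $\Gamma$ contracted by $f$, and
$G\cdot \Gamma=t\deg (\Gamma/C)$ for every curve $\Gamma$ with
$f(\Gamma)=C$.
\end{defn}

For example, the pull-back of a $\mathbb Q$-Cartier divisor $D$ on
$V$ has degree $D\cdot C$ over $C$.

\begin{defn}[Adjoint data]\label{def2.4}
Let $V$ be a projective variety containing $C$. An \emph{adjoint
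datum of degree $t$} on $V$ consists of a surjective morphism
$f:Y\to V$ from a smooth projective variety and two
$\mathbb Q$-divisors $B$ and $\Omega$ on $Y$, where $B$ has simple
normal crossing support, such that
\begin{itemize}
\item[(1)] $\Omega$ has degree $t$ over $C$ and $\Omega-(K_Y+B)$ is
ample,
\item[(2)] $\cJ=f_*\cO_Y(-\lfloor B\rfloor)$ is contained in
$\cO_V$, where both are regarded as sheaves of rational functions
on $Y$, and
\item[(3)] every component of $B$ whose image contains $C$ has
coefficient less than one.
\end{itemize}
The divisor $B$ need not be effective. By (2) and (3), we have
$\cJ=\cO_V$ at the generic point of $C$.
\end{defn}

\begin{say}[The initial datum]\label{say2.5}
Assume that $V$ is smooth. Let $H$ be an ample divisor on $V$ and
let $\varepsilon$ be a positive rational number. Then $Y=V$, $B=0$,
and $\Omega=K_V+\varepsilon H$ form an adjoint datum of degree
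$K_V\cdot C+\varepsilon H\cdot C$.
\end{say}

\begin{say}[Higher models]\label{say2.6}
Suppose that an adjoint datum is given. Let $\pi:Y'\to Y$ be a log
resolution of $(Y,B)$ which is a composite of blow-ups along smooth
centers. There is a $\pi$-exceptional divisor $N$, in which every
exceptional prime divisor has positive coefficient, such that $-N$
is $\pi$-ample. For a small positive rational number $\eta$, we put
$$
B'=\pi^*(K_Y+B)-K_{Y'}+\eta N,\qquad \Omega'=\pi^*\Omega.
$$
The term $\eta N$ does not change the round-down, so
$\pi_*\cO_{Y'}(-\lfloor B'\rfloor)=\cO_Y(-\lfloor B\rfloor)$.
Hence we get an adjoint datum with the same degree and the same
$\cJ$. In this way, we may always assume that a given ideal is
invertible on $Y$, or that the union of $\Supp B$ and a given
divisor is a simple normal crossing divisor.
\end{say}

The following lemma is Skoda's theorem for adjoint data. The proof
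is the usual one (see \cite[Section 9.6]{lazarsfeld}).

\begin{lem}\label{lem2.7}
Suppose that an adjoint datum on $V$ is given. Let $\mathfrak a$ be
a non-zero ideal on $V$ with $\mathfrak a\cO_Y=\cO_Y(-F)$, and put
$\cJ_m=f_*\cO_Y(-\lfloor B\rfloor-mF)$. Let $\xi$ be a
scheme-theoretic point of $V$. Assume that $\mathfrak a_\xi$ has a
reduction $\mathfrak q$ generated by $k$ elements. Then
$\cJ_m=\mathfrak q\cJ_{m-1}$ at $\xi$ for every $m\geq k$.
\end{lem}

\begin{proof}
For $l\geq 0$, the divisor
$$
-\lfloor B\rfloor-lF-(K_Y+\{B\})=-(K_Y+B)-lF
$$
is $f$-ample. So $R^if_*\cO_Y(-\lfloor B\rfloor-lF)=0$ for every
$i>0$ by the Kawamata--Viehweg vanishing theorem. The generators of
$\mathfrak q$ generate $\cO_Y(-F)$ over a neighborhood of $\xi$.
Their Koszul complex, tensored with $\cO_Y(-\lfloor B\rfloor-mF)$,
is an exact complex. Its terms are direct sums of the above sheaves
with $m-k\leq l\leq m$. Therefore it remains exact after applying
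$f_*$.
\end{proof}

We obtain a multiplicity bound of Helmke's type (cf.~\cite{helmke}).

\begin{lem}\label{lem2.8}
Assume that $V$ carries an adjoint datum and that $j=\dim V\geq 2$.
Assume further that the local ring $R$ of $V$ at the generic point
of $C$ has embedding dimension at most $n-1$. Then
$$
\mult_CV\leq \binom{n-2}{j-2}.
$$
If $j=2$, then $R$ is regular.
\end{lem}

\begin{proof}
Let $\mathfrak q$ be a minimal reduction of the maximal ideal
$\mathfrak m$ of $R$. It is generated by $j-1$ elements, which are
linearly independent in $\mathfrak m/\mathfrak m^2$. We apply Lemma
\ref{lem2.7} to the ideal of $C$. Since $\cJ=R$ at the generic point
of $C$, we have
$\mathfrak m^{j-1}\subset \cJ_{j-1}\subset \mathfrak q$ there. Thus
$R/\mathfrak q$ has embedding dimension at most $n-j$ and is
annihilated by $\mathfrak m^{j-1}$. Its length is at most
$\binom{n-2}{j-2}$, and this length bounds the multiplicity of $R$.
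If $j=2$, then $\mathfrak m=\mathfrak q$ is principal.
\end{proof}

\section{Adjunction and the uniform genus bound}\label{sec3}

We first explain why an adjoint datum on the curve itself bounds
the genus.

\begin{lem}\label{lem3.1}
If $C$ carries an adjoint datum of degree $t$, then
$2g(C)-2+c(C)<t$.
\end{lem}

\begin{proof}
The morphism $Y\to C$ factors through $h:Y\to \widetilde C$. Hence
$\cJ$ is a non-zero $\cO_{\widetilde C}$-module contained in
$\cO_C$. It is therefore a line bundle on $\widetilde C$ with
$\deg \cJ\leq -c(C)$.

Let $A$ be any divisor of degree $\lceil t\rceil$ on $\widetilde C$.
Then $h^*A-\Omega$ is nef, so $h^*A-(K_Y+B)$ is ample. The
Kawamata--Viehweg vanishing theorem gives
$H^1(Y,\cO_Y(h^*A-\lfloor B\rfloor))=0$. By the Leray spectral
sequence, $H^1(\widetilde C,\cJ(A))=0$. Since $A$ is arbitrary,
every line bundle of degree $\deg\cJ+\lceil t\rceil$ is non-special.
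This forces $\deg\cJ+\lceil t\rceil\geq 2g(C)-1$. Thus
$2g(C)-2+c(C)\leq \lceil t\rceil-1<t$.
\end{proof}

The next lemma lowers the dimension of $V$.

\begin{lem}[Adjunction]\label{lem3.2}
Suppose that an adjoint datum of degree $t$ on $V$ is given. Let $G$
be an effective $\mathbb Q$-divisor on $Y$ of degree $u$ over $C$
such that $C\subset f(\Supp G)\ne V$ and that
$\Supp B\cup \Supp G$ is a simple normal crossing divisor. Let
$\gamma>0$ be the largest number such that every component of
$B+\gamma G$ whose image contains $C$ has coefficient at most one.
Let $E$ be such a component with coefficient one. Then $W=f(E)$ is
a proper subvariety of $V$ which carries an adjoint datum of degree
$t+\gamma u$.
\end{lem}

\begin{proof}
By Definition \ref{def2.4} (3), $E$ is a component of $G$, so
$W\ne V$. We slightly decrease the coefficients of the other
components of $B+\gamma G$ which have coefficient one and whose
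images contain $C$. We call the resulting divisor $B'$ and put
$\Omega'=\Omega+\gamma G$. If the change is small, then $B'\geq B$
and $\Omega'-(K_Y+B')$ is ample.

We put $B_E=(B'-E)|_E$ and $\Omega_E=\Omega'|_E$. Conditions (1) and
(3) for $E\to W$ are immediate. To check (2), we use the exact
sequence
$$
0\to \cO_Y(-\lfloor B'\rfloor)\to \cO_Y(E-\lfloor B'\rfloor)\to
\cO_E(-\lfloor B_E\rfloor)\to 0.
$$
Since $-(K_Y+B')$ is $f$-ample, we have
$R^1f_*\cO_Y(-\lfloor B'\rfloor)=0$. So every local section of
$f_*\cO_E(-\lfloor B_E\rfloor)$ is the restriction of a local
section of $f_*\cO_Y(E-\lfloor B'\rfloor)$. The coefficient of $E$
in $B$ is less than one, so
$E-\lfloor B'\rfloor\leq -\lfloor B\rfloor$. Hence
$f_*\cO_Y(E-\lfloor B'\rfloor)\subset \cJ\subset \cO_V$. It follows
that $f_*\cO_E(-\lfloor B_E\rfloor)\subset \cO_W$.
\end{proof}

We have no control over $\gamma$ in general. The following lemma
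will allow us to make $u$ negative.

\begin{lem}[Blow-ups]\label{lem3.3}
Assume that $V$ carries an adjoint datum of degree $t$ and that
$j=\dim V\geq 2$. Let $\sigma:V'\to V$ be the blow-up at $r$
distinct smooth points of $C$, and identify $C$ with its strict
transform. Then $V'$ carries an adjoint datum of degree $t+(j-1)r$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the ideal of the $r$ points in $V$ and write
$\mathfrak a\cO_{V'}=\cO_{V'}(-F)$. Then $F\cdot C=r$. By
\ref{say2.6}, we may assume that $f$ factors through $f':Y\to V'$
and that $\Supp B\cup \Supp f'^*F$ is a simple normal crossing
divisor. We put
$$
B'=B+(j-1)f'^*F,\qquad \Omega'=\Omega+(j-1)f'^*F.
$$
Only the inclusion
$\cJ'=f'_*\cO_Y(-\lfloor B'\rfloor)\subset \cO_{V'}$ needs a proof.
At each of the $r$ points, $\mathfrak a$ has a reduction generated
by $j$ elements. By Lemma \ref{lem2.7},
$$
\sigma_*(\cJ'(-mF))=\cJ_{m+j-1}\subset \mathfrak a^m\cJ_{j-1}
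\subset \mathfrak a^m
$$
for every $m\geq 0$. Since $-F$ is $\sigma$-ample, $\cJ'(-mF)$ is
$\sigma$-generated for $m\gg 0$. Therefore
$\cJ'(-mF)\subset \mathfrak a^m\cO_{V'}=\cO_{V'}(-mF)$, that is,
$\cJ'\subset \cO_{V'}$.
\end{proof}

On a surface, we can use the curve itself for adjunction.

\begin{lem}\label{lem3.4}
Let $S$ be a projective surface which contains $C$ and is smooth at
the generic point of $C$. If $S$ carries an adjoint datum of degree
$t$, then
$$
2g(C)-2+c(C)<t+a(C,S)_+.
$$
\end{lem}

\begin{proof}
We use the notation of \ref{say2.2}. By \ref{say2.6}, we may assume
that $Y\to S$ factors through $\widehat S$ and that Lemma
\ref{lem3.2} applies to the pull-back $G$ of $P$. The degree of $G$
over $C$ is $a(C,S)$.

We claim that $\gamma\leq 1$. Let $z$ be a uniformizer of $S$ at
the generic point of $C$. Over this point, $G$ is the divisor of
$z$. Since $z^{-1}\notin \cJ$, some prime divisor with image $C$ has
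positive coefficient in $\lfloor B\rfloor+G$. This coefficient is an
integer. So the corresponding coefficient of $B+G$ is at least one,
which proves the claim.

By Lemma \ref{lem3.2}, $C$ carries an adjoint datum of degree
$t+\gamma a(C,S)$. We conclude by Lemma \ref{lem3.1}.
\end{proof}

We are now ready to prove Theorem \ref{thm1.2}.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
We consider projective varieties $V\supset C$ together with a
morphism $V\to X$ which is the identity on $C$ and is an immersion
near the generic point of $C$. We denote the pull-back of $L$ to $V$
by the same letter. It is nef and $L^{\dim V}\geq 1$.

Assume that such a $V$ has dimension $j\geq 3$ and carries an
adjoint datum of degree $t$. We put
$$
e_j=\binom{n-2}{j-2},\qquad
r_j=\left\lfloor (e_jd^j)^{1/(j-1)}\right\rfloor+1.
$$
Then we can find a rational number $\mu$ such that
$$
r_j\mu>d\quad \text{and}\quad e_jr_j\mu^j<1.
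$$
We take $r_j$ general points of $C$, with ideal $\mathfrak a$ in
$V$. By Lemma \ref{lem2.8}, the multiplicity of $V$ at each of them
is at most $e_j$. For large and divisible $k$, the length of
$\cO_V/\mathfrak a^{k\mu}$ is at most
$e_jr_j\mu^jk^j/j!+O(k^{j-1})$, while
$h^0(V,\cO_V(kL))=L^jk^j/j!+O(k^{j-1})$. So
$\mathfrak a^{k\mu}\otimes \cO_V(kL)$ has a non-zero section.

Let $V'$ and $F$ be as in Lemma \ref{lem3.3}. We have found an
effective $\mathbb Q$-Cartier divisor $D\sim_{\mathbb Q}L-\mu F$ on
$V'$. Since $D\cdot C=d-r_j\mu<0$, its support contains $C$. We
apply Lemma \ref{lem3.3}, and then Lemma \ref{lem3.2} to the
pull-back of $D$. We obtain a subvariety $W$ with
$C\subset W\subsetneq V'$ which carries an adjoint datum of degree
less than $t+(j-1)r_j$.

We start with the datum of \ref{say2.5} on $X$ and repeat this step
until the dimension is at most two. Each value of $j$ occurs at most
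once. If we arrive at $C$, then we use Lemma \ref{lem3.1}. If we
arrive at a surface $S$, then we use Lemmas \ref{lem2.8} and
\ref{lem3.4}, where $a(C,S)\leq d^2$ by \eqref{eq2.1}. Letting
$\varepsilon\to 0$, we get in both cases
$$
2g(C)-2+c(C)\leq K_X\cdot C+d^2+\sum_{j=3}^n(j-1)r_j.
$$
Finally, $e_j\leq \binom{n-1}{j-1}\leq (3(n-1)/(j-1))^{j-1}$. Hence
$$
(j-1)r_j\leq 3(n-1)d^{3/2}+(n-1)\leq 4(n-1)d^{3/2}
$$
for every $j\geq 3$. This completes the proof.
\end{proof}

\section{Proof of the sharp inequalities for threefolds}\label{sec4}

In this section, $X$, $L$, $C$, $d$, and $\kappa$ are as in Theorem
\ref{thm1.3}, but neither (i) nor (ii) is assumed. We note that
$\kappa=1$ is always allowed. We define an integer
$$
\nu=2g(C)-2+c(C)-K_X\cdot C.
$$

The first two lemmas concern an integral surface $S\subset X$ which
contains $C$ and is smooth at the generic point of $C$. We keep the
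notation of \ref{say2.2} and put
$$
a=a(C,S),\qquad b=S\cdot C.
$$

\begin{lem}\label{lem4.1}
We have $2p_a(C)-2\leq K_X\cdot C+a+b$.
\end{lem}

\begin{proof}
We spread out $X$, $C$, and $\widehat S\to S^\nu\to S$, and
specialize them to a general geometric fiber of characteristic
$p>0$. This preserves all the numbers in the statement. Let $I$ be
the ideal of $C$ in $X$ and let $q$ be a power of $p$. Since the
Frobenius morphism of $X$ is flat, $\cO_X/I^{[q]}$ is the derived
Frobenius pull-back of $\cO_C$. This pull-back multiplies
$\mathrm{ch}_i$ by $q^i$. By the Riemann--Roch theorem,
\begin{equation}\label{eq4.1}
\chi(\cO_X/I^{[q]})
=\left(1-p_a(C)+\frac12K_X\cdot C\right)q^3+O(q^2).
\end{equation}

Let $C_q\subset S$ be the subscheme defined by the $q$-th symbolic
power of the ideal of $C$. We filter $\cO_X/I^{[q]}$ by the images
of $\cO_X(-iS)$ for $0\leq i\leq q$. The last image is zero. At the
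generic point of $C$, we can write $I=(s,z)$, where $s$ defines $S$.
Thus $I^{[q]}=(s^q,z^q)$ there. So, for $0\leq i<q$, the $i$-th
graded piece is a quotient of $\cO_S(-iS)$ which surjects onto
$\cO_{C_q}(-iS)$ with kernel of finite length. It follows that
\begin{equation}\label{eq4.2}
\chi(\cO_X/I^{[q]})\geq
\sum_{i=0}^{q-1}\left(\chi(\cO_{C_q})-iqb\right).
\end{equation}

The natural map $\cO_{C_q}\to \cO_{qC^\nu}$ is injective. Its
cokernel is a quotient of $\mathcal N/I^q\mathcal N$, where
$\mathcal N=\cO_{S^\nu}/\cO_S$. The support of $\mathcal N$ has
dimension at most one and does not contain $C$. So the cokernel has
length $O(q)$. By the Riemann--Roch theorem on the normal surface
$S^\nu$, we obtain
$$
\chi(\cO_{C_q})=\chi(\cO_{qC^\nu})+O(q)=-\frac{a}{2}q^2+O(q).
$$
Hence the right hand side of \eqref{eq4.2} is
$-(a+b)q^3/2+O(q^2)$. We compare this with \eqref{eq4.1} and let
$q\to \infty$.
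\end{proof}

\begin{lem}\label{lem4.2}
If $a\geq d$, then \eqref{eq1.2} holds.
\end{lem}

\begin{proof}
We first show that $abL^3\leq d^3$. We may assume that $b>0$. Let
$M$ be the pull-back of $kL-iS$ to $\widehat S$. If a section of
$\cO_{\widehat S}(M)$ vanishes to order at least $l$ along
$\widehat C$, then it vanishes on $\lceil lP\rceil$, because
numerical pull-backs of effective divisors are effective. Moreover,
$$
(M-\lceil lP\rceil)\cdot \widehat C\leq kd-ib-la.
$$
We filter $H^0(X,\cO_X(kL))$ by the order of vanishing $i$ along
$S$, and then by the order of vanishing $l$ along $\widehat C$. This
gives
$$
h^0(X,\cO_X(kL))\leq
\sum_{\substack{i,l\geq 0\\ ib+la\leq kd}}(kd-ib-la+1)
=\frac{d^3}{6ab}k^3+O(k^2).
$$
Thus $abL^3\leq d^3$.

By the assumption and \eqref{eq2.1}, we have
$d\leq a\leq d^2/\kappa$. The convex function $x+d^3/(\kappa x)$
takes the value $d^2/\kappa+d$ at both ends of this interval. Hence
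$a+b\leq d^2/\kappa+d$, and Lemma \ref{lem4.1} applies.
\end{proof}

The next lemma shows that either Lemma \ref{lem4.2} can be used or
$\nu$ is small.

\begin{lem}\label{lem4.3}
Assume that \eqref{eq1.2} does not hold. Let $r$ be a positive
integer and let $\mu$ be a rational number such that $r\mu>d$ and
$r\mu^3<\kappa$. We put $\theta=d/(r\mu)$. Then there are real
numbers $m>0$ and $a<d$ such that
\begin{equation}\label{eq4.3}
\nu\leq \theta m+a_+
\end{equation}
and
\begin{equation}\label{eq4.4}
\nu\leq 2r-(1-\theta)m+\left(a-\frac{r^2}{m}\right)_+.
\end{equation}
In particular, $\nu<2r\theta+d$.
\end{lem}

\begin{proof}
We take distinct smooth points $x_1,\ldots,x_r$ of $C$. Since
$r\mu^3<L^3$, there is an effective $\mathbb Q$-divisor
$D\sim_{\mathbb Q}L$ with $\mult_{x_i}D\geq \mu$ for every $i$. It
contains $C$ because $r\mu>d$. Let $\lambda$ be the log canonical
threshold of $D$ at the generic point of $C$. We put
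$\Delta=\lambda D$ and $m=\sum_i\mult_{x_i}\Delta$. Then
$m\geq \lambda r\mu$, so $\Delta\cdot C\leq \theta m$.

Let $X'\to X$ be the blow-up at $x_1,\ldots,x_r$, with exceptional
divisor $F$, and let $\Delta'$ be the strict transform of $\Delta$.
Then
\begin{equation}\label{eq4.5}
\begin{split}
(K_X+\Delta)\cdot C&\leq K_X\cdot C+\theta m,\\
(K_{X'}+\Delta')\cdot C&\leq K_X\cdot C+2r-(1-\theta)m.
\end{split}
\end{equation}
We take the initial data of \ref{say2.5} on $X$ and on $X'$, and
pass to log resolutions of $\Delta$ and $\Delta'$ as in
\ref{say2.6}. We apply Lemma \ref{lem3.2} to the pull-backs of
$\Delta$ and $\Delta'$. As $\varepsilon$ and $\eta$ tend to zero,
$\gamma$ tends to one. So the degrees of the resulting data tend to
the left hand sides of \eqref{eq4.5}.

Suppose first that $C$ is a log canonical center of $(X,\Delta)$.
We choose the resolutions so that they extract a log canonical place
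over $C$. Because of the term $\eta N$ in \ref{say2.6}, we have
$\gamma<1$. Hence the divisor $E$ in Lemma \ref{lem3.2} is
exceptional, and $W=C$. Lemma \ref{lem3.1} now gives \eqref{eq4.3}
and \eqref{eq4.4} with $a=0$.

Suppose next that $C$ is not a log canonical center. Then
$\mult_C\Delta<2$. So there is exactly one component $S$ of $\Delta$
with coefficient one which contains $C$, and $S$ is smooth at the
generic point of $C$. For small $\eta$, the subvarieties given by
Lemma \ref{lem3.2} are $S$ and its strict transform $S'\subset X'$.
We put $a=a(C,S)$. By Lemma \ref{lem4.2}, we have $a<d$. Lemma
\ref{lem3.4} gives \eqref{eq4.3}. It also gives \eqref{eq4.4} once
we know that
\begin{equation}\label{eq4.6}
a(C,S')\leq a-\frac{r^2}{m}.
\end{equation}

To see \eqref{eq4.6}, we work on a common resolution of $S$ and
$S'$. Let $P$ and $P'$ be the numerical pull-backs of the curve from
the normalizations of $S$ and $S'$, and let $\widehat F$ be the
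pull-back of $F$. Both $Z=P'-P$ and $\widehat F$ are exceptional
over $S^\nu$, so they are orthogonal to $P$. Thus
$$
a(C,S')=a+Z^2,\qquad Z\cdot \widehat F=r,\qquad
-\widehat F^2=\sum_i\mult_{x_i}S\leq m.
$$
The intersection form is negative definite on exceptional divisors.
By the Cauchy--Schwarz inequality, $-Z^2\geq r^2/m$. This proves
\eqref{eq4.6}.

Finally, we multiply \eqref{eq4.3} by $1-\theta$ and \eqref{eq4.4}
by $\theta$, and add them. We get
$\nu\leq 2r\theta+a_+<2r\theta+d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
We assume that \eqref{eq1.2} does not hold. We put
$$
x=d/\kappa,\qquad \rho=d\sqrt x,\qquad r=\lfloor \rho\rfloor+1.
$$
Then $d/r<(\kappa/r)^{1/3}$ and
$$
d\left(\frac r\kappa\right)^{1/3}=\rho^{2/3}r^{1/3}\leq \rho+\frac13.
$$
So we can choose $\mu$ in Lemma \ref{lem4.3}, slightly smaller than
$(\kappa/r)^{1/3}$, such that $r\theta=d/\mu<\rho+1/2$. We obtain
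\begin{equation}\label{eq4.7}
\nu<2\rho+d+1.
\end{equation}

In case (i), we have $\nu=2p_a(C)-2-K_X\cdot C$. If $d=4\kappa$,
then $2\rho=d^2/\kappa$ is an integer, and \eqref{eq4.7} implies
\eqref{eq1.2}. If $d>4\kappa$, then
$$
\frac{d^2}{\kappa}-2\rho=(d-4\kappa)\frac{x\sqrt x}{\sqrt x+2}\geq 2,
$$
and \eqref{eq4.7} again implies \eqref{eq1.2}. This is a
contradiction.

In case (ii), we use $p_a(C)\leq 2g(C)+c(C)=\nu+K_X\cdot C+2$ (see
\ref{say2.1}). By \eqref{eq4.7},
$$
2p_a(C)-2-K_X\cdot C<K_X\cdot C+4\rho+2d+4\leq \frac{d^2}{\kappa}+d.
$$
This is also a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We take $\kappa=1$. By Theorem \ref{thm1.3}, we may assume that
$d\leq 3$. Suppose that $\nu\geq d(d+1)+1$. We apply Lemma
\ref{lem4.3} with the following values:
$$
\begin{array}{c|c|c|c|c}
d&r&\mu&\theta&2r+d-2r\sqrt{1-\theta}\\ \hline
1&2&3/4&2/3&5-4/\sqrt3<3\\
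2&3&9/13&26/27&8-2/\sqrt3<7\\
3&6&6/11&11/12&15-2\sqrt3<12
\end{array}
$$
If $a>r^2/m$, then \eqref{eq4.4} gives
$$
\nu\leq 2r+a-(1-\theta)m-\frac{r^2}{m}<2r+d-2r\sqrt{1-\theta},
$$
which contradicts the last column. Hence $a\leq r^2/m$, and
$\nu\leq 2r-(1-\theta)m$. This is impossible for $d=2$ and $d=3$,
where $2r=d(d+1)$. For $d=1$, it says that $\nu\leq 4-m/3$, while
$\nu<2m/3+1$ by \eqref{eq4.3}. Adding twice the first inequality to
the second, we get $3\nu<9$. This contradicts $\nu\geq 3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
Every surface in $X$ is numerically a positive integral multiple of
$L$. So we can take $\kappa=L^3$ in Theorem \ref{thm1.3}. If
$x=d/\kappa\geq 19$, then $x-4\sqrt x-1>1/2>4/d$, and condition (ii)
holds. The statement for Gorenstein curves is case (i).
\end{proof}

We end with an example in which the polarization is far from being
free.

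\begin{rem}\label{rem4.4}
Let $\Gamma$ be a smooth projective curve of positive genus and let
$X$ be its third symmetric product. Let $L$ be the ample divisor
consisting of the cycles which contain a fixed point of $\Gamma$.
Then $L^3=1$ and $h^0(X,\cO_X(L))=1$. For distinct points
$y_1,y_2\in \Gamma$, the curve $C=y_1+y_2+\Gamma$ is the complete
intersection of two divisors numerically equivalent to $L$. So $d=1$
and $2g(C)-2=K_X\cdot C+2$. Thus equality in Theorem \ref{thm1.1}
occurs with $d=1$ in every genus.
\end{rem}

\begin{thebibliography}{KMM}

\bibitem[Am]{ambro}
F.~Ambro, Quasi-log varieties,
Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[AS]{as}
U.~Angehrn, Y.-T.~Siu, Effective freeness and point separation for
adjoint bundles, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[BMT]{bmt}
A.~Bayer, E.~Macr\`i, Y.~Toda, Bridgeland stability conditions on
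threefolds I: Bogomolov--Gieseker type inequalities,
J. Algebraic Geom. \textbf{23} (2014), 117--163.

\bibitem[H]{helmke}
S.~Helmke, On Fujita's conjecture,
Duke Math. J. \textbf{88} (1997), 201--216.

\bibitem[KMM]{kmm}
Y.~Kawamata, K.~Matsuda, K.~Matsuki, Introduction to the minimal
model problem, Algebraic geometry, Sendai, 1985, 283--360,
Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987.

\bibitem[La]{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry. II},
Springer-Verlag, Berlin, 2004.

\bibitem[Li]{liu}
Z.~Liu, Castelnuovo bound for curves in projective 3-folds,
arXiv:2407.20161.

\bibitem[LR]{liu-ruan}
Z.~Liu, Y.~Ruan, Castelnuovo bound and higher genus Gromov--Witten
invariants of quintic 3-folds, arXiv:2210.13411.

\bibitem[MS]{ms}
E.~Macr\`i, B.~Schmidt, Derived categories and the genus of space
curves, Algebr. Geom. \textbf{7} (2020), 153--191.

\bibitem[Sc]{schmidt}
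B.~Schmidt, Counterexample to the generalized Bogomolov--Gieseker
inequality for threefolds, Int. Math. Res. Not. IMRN (2017), no.~8,
2562--2566.

\bibitem[Se]{serre}
J.-P.~Serre, \emph{Algebraic groups and class fields},
Graduate Texts in Mathematics \textbf{117}, Springer-Verlag, 1988.

\end{thebibliography}

\end{document}
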